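\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sub}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cj}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\Mackey}{Mackey}
\DeclareMathOperator{\Sheaf}{Sheaf}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\mackeycat}{\mathrm{Mackey}_{\bQ}(G)}
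\newcommand{\weylcat}{\textnormal{Weyl-}G\textnormal{-sheaf}_{\bQ}(\sub G)}

\title[Mackey functors and Weyl sheaves: a short proof]
{A short proof of the equivalence between rational
\texorpdfstring{$G$}{G}-Mackey functors and
Weyl-\texorpdfstring{$G$}{G}-sheaves for profinite \texorpdfstring{$G$}{G}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barnes and Sugrue proved that rational Mackey functors for a profinite group $G$
are equivalent to Weyl-$G$-sheaves over the space of closed subgroups of $G$.
We give a short, self-contained proof. The global sections of the sheaf attached to
a Mackey functor are presented by generators and one family of relations, and the
Mackey functor is recovered from them by averaging.

The proof makes no use of Burnside rings, and the classification for finite groups
is a consequence of it rather than an input.
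\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$, a rational Mackey functor amounts to one representation of
the Weyl group $W_GK=N_G(K)/K$ for each conjugacy class of subgroups $K$:
\begin{equation}\label{eq:finite}
\mackeycat\simeq\prod_{(K)}\bQ[W_GK]\textnormal{-mod}.
\end{equation}
This is due to Th\'evenaz and Webb \cite{TW} and to Greenlees and May
\cite[Appendix A]{GM}. For proofs by means of Brauer quotients, see Schwede
\cite[Theorem 3.4.22]{Sch} and Bouc, Dell'Ambrogio and Martos \cite{BDM}.

When $G$ is profinite, its closed subgroups form a compact space $\sub G$ that need
not be discrete, and the product in \eqref{eq:finite} gives way to a category of
sheaves. An equivariant sheaf over $\sub G$ is called a Weyl-$G$-sheaf if each
subgroup $K$ acts trivially on the stalk at $K$. The purpose of this paper is to
give a simpler proof of the following theorem of Barnes and Sugrue
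\cite[Theorem 4.8]{BS}, see also \cite[Chapter 6]{Sug}. It underlies their algebraic
model for rational $G$-spectra \cite{BSspectra}.

\begin{xxthm}\label{thm:A}
Let $G$ be any profinite group. There are mutually inverse exact equivalences
\[
\Mackey\colon\weylcat\ \rightleftarrows\ \mackeycat\ \colon\!\Sheaf,
\]
where $\Mackey(E)(H)$ is the module of $H$-equivariant sections of $E$ over $\sub H$.
\end{xxthm}

The original proof builds $\Sheaf(M)$ one stalk at a time and then topologises the
union of the stalks. It relies on Dress's description of the rational Burnside ring,
on Gluck's formula for its idempotents, and on a restriction isomorphism imported
from the theory for finite groups. A further calculation shows that the comparison
map respects induction. A second approach is that of Balchin, Barnes and Barthel
\cite[Theorem 10.22]{BBB}, who compare rational $G$-spectra with the derived category
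of Weyl-$G$-sheaves. They express both sides as colimits over the finite quotients
of $G$ and then invoke the finite case. Barnes and Taggart \cite{BT} prove the
analogous continuity statement for Mackey functors.

We instead write down all the global sections of $\Sheaf(M)$ at once. They are
\begin{equation}\label{eq:presentation}
V_M=\Big(\bigoplus_{H\text{ open}}M(H)\Big)\Big/
\Big(I^H_Lm=\sum_{h\in H/L}C_hm\ \text{ for }L\leqslant H,\ m\in M(L)\Big).
\end{equation}
The characteristic functions $e_H$ of the subspaces $\sub H$ are a basis for the
locally constant functions on $\sub G$ (Lemma \ref{lem:basis}). Letting $e_H$ act by
restriction makes $V_M$ a module over these functions, and hence a sheaf. The map
$M(H)\to(e_HV_M)^H$ respects induction by construction, and its inverse is
\[
m\longmapsto \frac{1}{|H:J|}\,I^H_Jm\qquad\text{for }J\leqslant H,\ m\in M(J).
\]
One compactness argument (Proposition \ref{prop:criterion}) supplies the rest.
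Apart from elementary facts about sheaves and profinite groups, everything we use is
proved below.

Several ingredients are known. The functor $\Mackey$ is that of \cite{BS}, and
Proposition \ref{prop:criterion} is a global form of \cite[Proposition 2.21]{BS},
together with a converse. The idea of detecting continuity of an action on sections
appears in \cite{BSsheaves}. For finite $G$, Lemma \ref{lem:basis} is Solomon's
description of the M\"obius algebra of a lattice \cite{Sol}. The passage between
modules and sheaves goes back to Pierce \cite{Pie}. The direct sum in
\eqref{eq:presentation}, and the map out of it given by induction, are modelled on
Boltje's construction $M_+$ and its induction morphism \cite{Bol}. What we believe
to be new is the presentation \eqref{eq:presentation} and the proof that it yields.

\subsection{Organisation}
Section \ref{sec:basics} recalls the two categories and describes Weyl-$G$-sheaves
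by their global sections. The functors are built in Section \ref{sec:functors}, and
Section \ref{sec:equivalence} completes the proof of Theorem \ref{thm:A}.
Section \ref{sec:consequences}, which the proof does not need, has examples and a
comparison with the construction of \cite{BS}.

\section{Mackey functors and sheaves}\label{sec:basics}

\subsection{Conventions on profinite groups}
Fix a profinite group $G$. The letters $H$, $J$ and $L$ always denote open subgroups
of $G$, the letter $N$ an open normal subgroup and $K$ a closed subgroup. We write
$\cj{g}{K}=gKg^{-1}$. Recall from \cite{RZ} that every $H$ has finite index and
contains some $N$, and that $K=\bigcap_NNK$. Sums over cosets or double cosets are
taken over a set of representatives.

\subsection{Mackey functors for profinite groups}

\begin{definition}\label{def:mackey}
A rational \textbf{$G$-Mackey functor} $M$ consists of $\bQ$-modules $M(H)$ and,
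for $L\leqslant H$ and $g\in G$, linear maps
\[
R^H_L\colon M(H)\to M(L),\qquad I^H_L\colon M(L)\to M(H),\qquad
C_g\colon M(H)\to M(\cj{g}{H}),
\]
subject to the following axioms.
\begin{enumerate}
\item The maps $R^H_H$, $I^H_H$ and $C_h$, for $h\in H$, are the identity of $M(H)$.
\item $R^J_LR^H_J=R^H_L$ and $I^H_JI^J_L=I^H_L$ for $L\leqslant J\leqslant H$, and
$C_gC_{g'}=C_{gg'}$.
\item $C_gR^H_L=R^{\cj{g}{H}}_{\cj{g}{L}}C_g$ and
$C_gI^H_L=I^{\cj{g}{H}}_{\cj{g}{L}}C_g$.
\item (Mackey axiom.) For $J,L\leqslant H$, and with $J_x=J\cap\cj{x}{L}$,
\[
R^H_JI^H_L=\sum_{x\in J\backslash H/L}I^J_{J_x}R^{\cj{x}{L}}_{J_x}C_x .
\]
\end{enumerate}
A morphism is a family of linear maps commuting with all $R$, $I$ and $C$.
The resulting category $\mackeycat$ is abelian, with kernels and cokernels formed
at each $H$.
\end{definition}

\subsection{Functions on the space of subgroups}
The set $\sub G$ of closed subgroups is the inverse limit of the finite sets
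$\sub(G/N)$. This makes it a profinite space, on which $G$ acts continuously by
conjugation. For fixed $N$, the non-empty open and closed sets
\[
O(N,J)=\{K\in\sub G\mid NK=J\},\qquad J\geqslant N,
\]
form a finite partition of $\sub G$. These partitions get finer as $N$ shrinks, and
together they give a basis for the topology. Note that $O(N,J)$ is $J$-invariant and
lies in $\sub J$.

Let $\cC$ be the ring of locally constant functions $\sub G\to\bQ$, with $G$-action
$(\cj{g}{f})(K)=f(g^{-1}Kg)$. Write $1_U$ for the characteristic function of a
subset $U$, and put
\[
e_H=1_{\sub H},\qquad f_{N,J}=1_{O(N,J)}.
\]
Then $e_G=1$, $e_He_J=e_{H\cap J}$ and $\cj{g}{e_H}=e_{\cj{g}{H}}$.

\begin{lemma}\label{lem:basis}
The functions $e_H$ form a $\bQ$-basis of $\cC$.
\end{lemma}
\begin{proof}
Let $\cC_N$ be the subspace with basis $\{f_{N,J}\mid J\geqslant N\}$.
By compactness, $\cC$ is the directed union of the $\cC_N$. If $H\geqslant N$, then
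$K\leqslant H$ exactly when $NK\leqslant H$, so
\[
e_H=\sum_{N\leqslant J\leqslant H}f_{N,J}.
\]
This system is unitriangular with respect to inclusion. Hence
$\{e_H\mid H\geqslant N\}$ is also a basis of $\cC_N$. Now take the union over $N$.
\end{proof}

\subsection{Equivariant sheaves}
By a sheaf we mean a sheaf of $\bQ$-modules over $\sub G$, viewed as an \'etale
space $p\colon E\to\sub G$ with stalks $E_K$. Its global sections form a
$\cC$-module $\Gamma E$.

\begin{definition}\label{def:weyl}
An \textbf{action} on a sheaf $E$ is an action of the abstract group $G$ by
homeomorphisms of $E$ that restrict to linear maps
$g\colon E_K\to E_{\cj{g}{K}}$. A sheaf with an action is a
\textbf{Weyl-$G$-sheaf} if $G\times E\to E$ is continuous and each $K$ acts
trivially on $E_K$. With equivariant maps of sheaves, these form the category
$\weylcat$.
\end{definition}

\begin{definition}
An \textbf{equivariant $\cC$-module} is a $\cC$-module $V$ with a linear action of
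the abstract group $G$ such that $g(fv)=\cj{g}{f}\cdot gv$. For such a module we put
\[
V(H)=(e_HV)^H\subseteq V .
\]
\end{definition}

The next lemma is standard. We include the argument for completeness.

\begin{lemma}\label{lem:modules}
The functor $\Gamma$ is an equivalence from sheaves to $\cC$-modules, and from
sheaves with an action to equivariant $\cC$-modules.
\end{lemma}
\begin{proof}
Given a $\cC$-module $V$, put $\widetilde V(U)=1_UV$ for $U$ open and closed, with
restriction to $U'\subseteq U$ given by multiplication by $1_{U'}$. Any open cover
of $U$ is refined by a finite partition into open and closed sets $U_i$, and
$1_UV=\bigoplus_i1_{U_i}V$. So $\widetilde V$ is a sheaf on this basis, with global
sections $V$. Conversely, extension by zero identifies $\Gamma(U,E)$ with
$1_U\Gamma E$, so $E\cong\widetilde{\Gamma E}$. In particular, every point of $E$ is
a value of a global section.

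An action on $E$ makes $\Gamma E$ equivariant by the rule
\begin{equation}\label{eq:action}
(gs)(\cj{g}{K})=g\cdot s(K).
\end{equation}
If $V$ is equivariant, the isomorphisms $g\colon1_UV\to1_{gU}V$ commute with
restriction, and so give an action on $\widetilde V$ satisfying \eqref{eq:action}.
By \eqref{eq:action}, each of the two actions determines the other, and a map of
sheaves is equivariant exactly when it is so on global sections.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $E$ be a sheaf with an action and let $V=\Gamma E$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is a Weyl-$G$-sheaf.
\item[(b)] For each $s\in V$ there is an $N$ such that $f_{N,J}\,s\in V(J)$ for all
$J\geqslant N$.
\item[(c)] $V=\sum_HV(H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Consider
\[
Z=\{(g,K)\in G\times\sub G\mid g\cdot s(K)=s(\cj{g}{K})\}.
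\]
This set is open, because it is where two continuous lifts of one map along the
local homeomorphism $p$ agree. The closed sets
\[
Z_N=\{(g,K)\mid g\in NK\}=\bigcup_{J\geqslant N}J\times O(N,J)
\]
shrink with $N$. Their intersection is $\{(g,K)\mid g\in K\}$, which lies in $Z$
since $K$ acts trivially on $E_K$. By compactness, $Z_N\subseteq Z$ for some $N$.
Thus $s$ is $J$-equivariant over $O(N,J)\subseteq\sub J$ for each $J\geqslant N$,
which is (b).

(b)$\Rightarrow$(c). We have $s=\sum_{J\geqslant N}f_{N,J}\,s$.

(c)$\Rightarrow$(a). Write a given point of $E$ as $s(K)$, where $s$ is a finite sum
of sections $s_i\in V(H_i)$. If $K\not\leqslant H_i$ then $s_i(K)=0$. Otherwise $K$
fixes $s_i$, and hence $s_i(K)$. So $K$ fixes $s(K)$. Moreover, the open subgroup
$H=\bigcap_iH_i$ fixes $s$. On the open neighbourhood $gH\times s(\sub G)$ of
$(g,s(K))$, the action is therefore the continuous map
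$(g',y)\mapsto(gs)(g'\cdot p(y))$.
\end{proof}

Condition (b) passes to equivariant submodules and quotients. Hence $\weylcat$ is
abelian, with kernels and cokernels those of the underlying sheaves.

\section{The functors}\label{sec:functors}

\subsection{From sheaves to Mackey functors}
We work with an arbitrary equivariant $\cC$-module, as this generality is used in
Lemma \ref{lem:relations}.

\begin{construction}\label{con:mackey}
Let $V$ be an equivariant $\cC$-module. Define maps between the modules $V(H)$ by
\[
R^H_Lv=e_Lv,\qquad I^H_Lv=\sum_{h\in H/L}hv,\qquad C_gv=gv .
\]
For $v\in V(L)$ the sum does not depend on the representatives, is $H$-fixed, and
has all its terms in $e_HV$. So it lies in $V(H)$.
\end{construction}

\begin{lemma}\label{lem:mackeyaxiom}
These maps make $H\mapsto V(H)$ a Mackey functor.
\end{lemma}
\begin{proof}
Axioms (1)--(3) are immediate. For (4), let $J,L\leqslant H$ and $v\in V(L)$.
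Split $H/L$ into $J$-orbits; the stabiliser of $xL$ is $J_x=J\cap\cj{x}{L}$.
As $e_J$ is $J$-fixed and $xv=e_{\cj{x}{L}}\,xv$, we obtain
\begin{equation}\label{eq:orbits}
e_J\sum_{h\in H/L}hv=\sum_{x\in J\backslash H/L}\ \sum_{j\in J/J_x}j\,(e_{J_x}\,xv).
\end{equation}
This is the Mackey axiom.
\end{proof}

Taking $V=\Gamma E$ defines the functor $\Mackey\colon\weylcat\to\mackeycat$.
Its value at $H$ is $(e_H\Gamma E)^H=\Gamma(\sub H,E)^H$, and it agrees with
\cite[Construction 3.1]{BS}.

\subsection{From Mackey functors to sheaves}

\begin{construction}\label{con:sheaf}
Let $M$ be a Mackey functor. Put $P=\bigoplus_HM(H)$, and write $[m]_H$ for
$m\in M(H)$ regarded as an element of $P$. Define
\[
g\,[m]_H=[C_gm]_{\cj{g}{H}},\qquad
e_J\,[m]_H=[R^H_{J\cap H}m]_{J\cap H}.
\]
By axioms (1) and (2), the first formula is a $G$-action, and the operators $e_J$
satisfy $e_G=\id$ and $e_Je_L=e_{J\cap L}$. So $P$ is a $\cC$-module by
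Lemma \ref{lem:basis}. It is equivariant by axiom (3), and $[m]_H\in P(H)$ by
axiom (1).

The maps $M(H)\to P(H)$ commute with restriction and conjugation. Their failure to
commute with induction is measured by the elements
\[
t^H_L(m)=[I^H_Lm]_H-\sum_{h\in H/L}h\,[m]_L\ \in P(H),
\qquad L\leqslant H,\quad m\in M(L).
\]
Let $T$ be the $\bQ$-span of these elements, and put $V_M=P/T$.
\end{construction}

\begin{lemma}\label{lem:relations}
The subspace $T$ is an equivariant $\cC$-submodule of $P$. Moreover, $e_JT$ is
spanned by the elements $t^H_L(m)$ with $H\leqslant J$.
\end{lemma}
\begin{proof}
Axiom (3) gives $g\,t^H_L(m)=t^{\cj{g}{H}}_{\cj{g}{L}}(C_gm)$.
Since $t^H_L(m)\in e_HP$, we have $e_J\,t^H_L(m)=e_{J\cap H}\,t^H_L(m)$, so it is
enough to compute this element when $J\leqslant H$. Apply the Mackey axiom for $M$
to the first term of $t^H_L(m)$, and apply \eqref{eq:orbits} in $P$ to the second.
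The result is
\[
e_J\,t^H_L(m)=\sum_{x\in J\backslash H/L}
t^J_{J_x}\big(R^{\cj{x}{L}}_{J_x}C_xm\big).
\]
Both claims follow, since the $e_J$ span $\cC$.
\end{proof}

\begin{theorem}\label{thm:sheaffunctor}
Setting $\Sheaf(M)=\widetilde{V_M}$ defines a functor $\mackeycat\to\weylcat$.
The maps
\[
\eta_H\colon M(H)\lra V_M(H),\qquad m\longmapsto[m]_H+T,
\]
form a natural morphism of Mackey functors $\eta\colon M\to\Mackey(\Sheaf(M))$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:relations}, $V_M$ is an equivariant $\cC$-module, and it is
functorial in $M$. It is spanned by the images of the $\eta_H$, so it satisfies
condition (c) of Proposition \ref{prop:criterion}. The $\eta_H$ commute with
restriction and conjugation by the definition of $P$, and with induction by the
definition of $T$.
\end{proof}

\section{The equivalence}\label{sec:equivalence}

\subsection{The composite on Mackey functors}

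\begin{theorem}\label{thm:eta}
For every Mackey functor $M$, the morphism $\eta\colon M\to\Mackey(\Sheaf(M))$ is
an isomorphism.
\end{theorem}
\begin{proof}
Fix $H$. We have $e_HV_M=e_HP/e_HT$ and $e_HP=\bigoplus_{J\leqslant H}M(J)$. Define
\[
\tau\colon e_HP\lra M(H),\qquad [m]_J\longmapsto\frac{1}{|H:J|}\,I^H_Jm .
\]
Let $L\leqslant J\leqslant H$ and $m\in M(L)$. For $j\in J$ we have
$I^H_{\cj{j}{L}}C_jm=C_jI^H_Lm=I^H_Lm$, so
\[
\tau\big(t^J_L(m)\big)=\frac{1}{|H:J|}\,I^H_Lm-\frac{|J:L|}{|H:L|}\,I^H_Lm=0 .
\]
By Lemma \ref{lem:relations}, $\tau$ descends to $e_HV_M$.
Clearly $\tau\eta_H=\id$.

Now let $v\in V_M(H)$. Write $v$ as a finite sum of elements $v_i=\eta_{J_i}(m_i)$
with $J_i\leqslant H$, and choose $N\leqslant H$ contained in every $J_i$. Since
$\eta$ commutes with induction and $J_i$ fixes $v_i$,
\[
\eta_H\tau(v)=\sum_i\frac{1}{|H:J_i|}\sum_{h\in H/J_i}hv_i
=\frac{1}{|H:N|}\sum_{h\in H/N}hv=v .
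\]
Thus the restriction of $\tau$ to $V_M(H)$ is inverse to $\eta_H$.
\end{proof}

\subsection{The composite on sheaves}

\begin{theorem}\label{thm:epsilon}
For every Weyl-$G$-sheaf $E$ there is a natural isomorphism
$\Sheaf(\Mackey(E))\cong E$.
\end{theorem}
\begin{proof}
Put $M=\Mackey(E)$. The inclusions $M(H)\subseteq\Gamma E$ add up to a map
$P\to\Gamma E$. By the formulas of Construction \ref{con:mackey}, this map is
$\cC$-linear and equivariant and it kills $T$. We obtain a natural map
\[
\varepsilon\colon V_M\lra\Gamma E,
\]
and by Lemma \ref{lem:modules} it suffices to show that $\varepsilon$ is bijective.
It is surjective by Proposition \ref{prop:criterion}(c).

The composite $\varepsilon\eta_J$ is the inclusion of $M(J)$, and $\eta_J$ maps
onto $V_M(J)$ by Theorem \ref{thm:eta}. So $\varepsilon$ is injective on each
$V_M(J)$. Suppose that $\varepsilon(v)=0$. Proposition \ref{prop:criterion}(b),
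applied to $\Sheaf(M)$, gives an $N$ with $f_{N,J}\,v\in V_M(J)$ for all
$J\geqslant N$. These elements are killed by $\varepsilon$, so they vanish, and so
does their sum $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The two functors are mutually inverse by Theorems \ref{thm:eta} and
\ref{thm:epsilon}. They are exact, as is any equivalence between abelian categories.
\end{proof}

\begin{remark}
We divided only in the proof of Theorem \ref{thm:eta}, and only by indices of open
subgroups. The argument therefore works unchanged over any commutative ring in
which these indices are invertible.
\end{remark}

\section{Consequences}\label{sec:consequences}

\subsection{Examples}

\begin{example}
If $G$ is finite then $\sub G$ is discrete. A Weyl-$G$-sheaf is then determined by
one stalk $E_K$ from each conjugacy class, which can be any $\bQ[W_GK]$-module.
So Theorem \ref{thm:A} reproves \eqref{eq:finite}.
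\end{example}

\begin{example}
Let $A$ be a discrete rational $G$-module, and let $\cC$ act on it through
evaluation at the trivial subgroup. Then $\widetilde A$ is the skyscraper sheaf with
stalk $A$ at that subgroup. Every $e_H$ acts as the identity, so $A(H)=A^H$, and
these subspaces exhaust $A$. Hence $\widetilde A$ is a Weyl-$G$-sheaf, and it
corresponds to the fixed point Mackey functor of $A$.
\end{example}

\subsection{Stalks and Burnside ring idempotents}
The rational Burnside ring of $H$ acts on $M(H)$, with $[H/L]$ acting as
$I^H_LR^H_L$. The mark function of $[H/L]$ is the function
$K\mapsto|(H/L)^K|$ on $\sub H$. For $N\leqslant J\leqslant H$, let $e^H_{N,J}$ be
the idempotent of \cite[Definition 2.13]{BS}. Its mark function is the
characteristic function of the union of the $H$-conjugates of $O(N,J)$.

\begin{proposition}
Let $M$ be a Mackey functor and $E=\Sheaf(M)$. There are natural isomorphisms
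\[
e^H_{N,J}M(H)\cong\Gamma(O(N,J),E)^{N_H(J)}
\qquad\text{and}\qquad
E_K\cong\colim_N\,e^{NK}_{N,NK}M(NK).
\]
\end{proposition}
\begin{proof}
Identify $M(H)$ with $\Gamma(\sub H,E)^H$ by $\eta$. Then $I^H_LR^H_L$ is
multiplication by $\sum_{h\in H/L}e_{\cj{h}{L}}$, which is the mark function of
$[H/L]$. By linearity, every element of the Burnside ring acts by its mark function.
The distinct $H$-conjugates of $O(N,J)$ are disjoint, and the stabiliser of $O(N,J)$
in $H$ is $N_H(J)$. This gives the first isomorphism.

The sets $O(N,NK)$ form a neighbourhood basis at $K$. By
Proposition \ref{prop:criterion}(b), each germ at $K$ comes from an
$NK$-equivariant section over one of them. So the second isomorphism follows from
the case $H=J=NK$ of the first.
\end{proof}

Comparing the first formula with its case $H=J$ gives the restriction isomorphism
\[
e^H_{N,J}M(H)\cong\big(e^J_{N,J}M(J)\big)^{N_H(J)}
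\]
of \cite[Lemma 2.17]{BS}. The second formula is the definition of the stalks in
\cite{BS}. There, as here, the action comes from the maps $C_g$, and the topology is
generated by the sections coming from the modules $M(H)$. So our functor $\Sheaf$ is
naturally isomorphic to that of Barnes and Sugrue.

\begin{thebibliography}{BDM24}

\bibitem[BBB24]{BBB}
S.~Balchin, D.~Barnes and T.~Barthel,
\emph{Profinite equivariant spectra and their tensor-triangular geometry},
arXiv:2401.01878.

\bibitem[BS20a]{BS}
D.~Barnes and D.~Sugrue,
\emph{The equivalence between rational $G$-sheaves and rational $G$-Mackey functors
for profinite $G$}, arXiv:2002.11745.

\bibitem[BS20b]{BSsheaves}
D.~Barnes and D.~Sugrue,
\emph{Equivariant sheaves for profinite groups}, arXiv:2012.03982.

\bibitem[BS22]{BSspectra}
D.~Barnes and D.~Sugrue,
\emph{Classifying rational $G$-spectra for profinite $G$}, arXiv:2208.11161.

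\bibitem[BT26]{BT}
D.~Barnes and N.~Taggart,
\emph{Deconstructing span categories for profinite groups}, arXiv:2601.09544.

\bibitem[Bol98]{Bol}
R.~Boltje, \emph{A general theory of canonical induction formulae},
J. Algebra \textbf{206} (1998), 293--343.

\bibitem[BDM24]{BDM}
S.~Bouc, I.~Dell'Ambrogio and R.~Martos,
\emph{A general Greenlees--May splitting principle}, arXiv:2405.18885.

\bibitem[GM95]{GM}
J.~P.~C. Greenlees and J.~P. May, \emph{Generalized Tate cohomology},
Mem. Amer. Math. Soc. \textbf{113} (1995), no.~543.

\bibitem[Pie67]{Pie}
R.~S. Pierce, \emph{Modules over commutative regular rings},
Mem. Amer. Math. Soc. \textbf{70} (1967).

\bibitem[RZ00]{RZ}
L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, Springer, 2000.

\bibitem[Sch18]{Sch}
S.~Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018,
arXiv:1802.09382.

\bibitem[Sol67]{Sol}
L.~Solomon, \emph{The Burnside algebra of a finite group},
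J. Combinatorial Theory \textbf{2} (1967), 603--615.

\bibitem[Sug19]{Sug}
D.~Sugrue, \emph{Rational $G$-spectra for profinite $G$},
PhD thesis, Queen's University Belfast, 2019, arXiv:1910.12951.

\bibitem[TW95]{TW}
J.~Th\'evenaz and P.~Webb, \emph{The structure of Mackey functors},
Trans. Amer. Math. Soc. \textbf{347} (1995), 1865--1961.

\end{thebibliography}

\end{document}
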